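\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
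\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SK}{\mathrm{SK}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator*{\colim}{colim}

\title[Quotients of buildings and the K-theory of curves]{The homotopy type of arithmetic quotients of Bruhat-Tits buildings and the K-theory of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a smooth projective curve of genus $g$ over a field $\F$, let $P$ be a closed point, and let $A$ be the coordinate ring of $\cC\smallsetminus\{P\}$. Let $\G$ be a simply connected Chevalley group. We study the homotopy type of the quotient of the Bruhat-Tits building of $\G$ by $\G(A)$.
When $\F$ is algebraically closed and $\G=\SL_n$, we determine it in an explicit range of degrees that grows with $n$. In that range the quotient is a product of rational Eilenberg-MacLane spaces, and its homotopy groups are those of the relative K-theory spectrum $\K(A)\otimes_{\K(\F)}\Z$.
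For every simple $\G$ of rank at least $3$, we prove that Harder's vanishing theorem holds over an algebraically closed field exactly when $g=0$ or $\F=\Fb_p$.
Over a finite field, the quotients for $\SL_n$ have a contractible limit, although the torsion in their second homology groups can have exponentially growing rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec intro}

An arithmetic group over a function field acts on a contractible complex, its Bruhat-Tits building. Much of what is known about the presentations and the homology of such a group is read from the orbit space of this action.

Let $\cC$ be a smooth, projective, geometrically integral curve of genus $g$ over a field $\F$, with function field $k$. Fix a closed point $P$ and write $\cC\smallsetminus\{P\}=\operatorname{Spec}(A)$. For a simply connected semisimple Chevalley group $\G$, let $\cX(\G)$ be its building over the completion $k_P$. We set
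\[
\cQ(\G)=\G(A)\backslash\cX(\G),\qquad \cQ_n=\cQ(\SL_n).
\]
Serre \cite[Ch.~II, \S2]{Se} proved that $\cQ_2$ consists of a graph of finite diameter and of rays indexed by $\Pic(A)$. On the affine line, Soul\'e found the orbit space in every rank.

\begin{theorem}[{\cite[Th.~1]{So}}]\label{thm soule}
If $A=\F[t]$, then $\cQ(\G)$ is a sector. In particular, it is contractible.
\end{theorem}

Bravo and Loisel \cite{BL} treat all curves, all fields and all ranks. They show that $\cQ(\G)$ is the union of a connected complex $\mathcal Z$ and of disjoint sectors indexed by $\Pic(A)^{\operatorname{rk}\G}$. This describes the cusps, and leaves the topology of $\mathcal Z$ open. A related quotient, which classifies maximal orders, is studied in \cite{ABS}.

The main general result on the topology of $\cQ(\G)$ is due to Harder. Its proof uses automorphic forms, and so needs a finite constant field.

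\begin{theorem}[{\cite{Ha}}]\label{thm harder}
If $\F$ is finite and $\G$ is simple, then $H_i(\cQ(\G),\Q)=H_i(\G(A),\Q)=0$ for $0<i<\operatorname{rk}\G$.
\end{theorem}

Over infinite fields and in positive genus, the known computations of the homotopy type concern elliptic curves and rest on Atiyah's classification of vector bundles.

\begin{theorem}[{\cite{Ta}, \cite{We}}]\label{thm wendt}
Let $\cC$ be an elliptic curve with origin $P$. The quotient of the tree by $\GL_2(A)$ is contractible. The quotient of the two-dimensional building by $\GL_3(A)$ is homotopy equivalent to the suspension of the spherical building of $\GL_3(\F)$.
\end{theorem}

In all three theorems, the reduced rational homology sits in the top degree. Knudson \cite{Kn} and Wendt \cite{We} studied these quotients in order to reach the K-theory of elliptic curves. Wendt proposed that the weight two complex of Goncharov and Levin \cite{GL} should be visible in the building, and pointed to a more general, unexplained relation between buildings and K-theory.

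\bigskip

Here we establish such a relation, for curves of any genus and in all degrees. For large $n$, the space $\cQ_n$ computes the part of the K-theory of $A$ that is not generated over the K-theory of $\F$ (see Th.~\ref{main formula}). It follows that the pattern of the three theorems above does not persist: over most algebraically closed fields, the orbit space has a great deal of rational homology below its dimension (see Th.~\ref{main groups} and Th.~\ref{main harder}).

In the first part of the article (\S\ref{sec notation}--\S\ref{sec stable}), we identify the limit of the spaces $\cQ_n$. In the second part (\S\ref{sec stability}--\S\ref{sec finite}), we compare $\cQ_n$ with this limit and compute.

The closest precedent for our formula is topological. Lawson \cite{La} proved that the stable moduli space of unitary representations of a group is obtained from its deformation K-theory by base change from $ku$ to $\Z$, and Ramras \cite{Ra} applied this to surface groups. Lawson's argument relies on the complete reducibility of unitary representations. This fails for vector bundles, whose automorphism groups have large unipotent radicals, and our proof is different. It borrows the use of direct sum Grothendieck groups of simplicial categories from Grayson \cite{Gr2}, and the stabilization of a functor by the iterated $S_\bullet$-construction from Dundas and McCarthy \cite{DM}. The use of Tits buildings in \S\ref{sec stability} goes back to Quillen \cite{Gr1}, and the passage from a bar construction to stability follows the pattern of \cite{EVW} and \cite{GKR}.

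\section{Main results}\label{sec main}

We write $\K(R)$ for the connective K-theory spectrum of $R$, and we identify an abelian group with its Eilenberg-MacLane spectrum. Tensor products of spectra are derived. Both $\K(A)$ and $\Z=\K_0(\F)$ are modules over the ring spectrum $\K(\F)$, and we set
\[
\cK(A)=\K(A)\otimes_{\K(\F)}\Z .
\]
The inclusions $\SL_n\subset\SL_{n+1}$ induce maps $\cQ_n\to\cQ_{n+1}$ (see \S\ref{sub monoid}). Let $\cQ_\infty$ be their homotopy colimit. Our central result is the following.

\begin{theorem}\label{main formula}
Assume that $\F$ is algebraically closed. Then $\cQ_\infty$ is weakly equivalent to the product of the Eilenberg-MacLane spaces $K(\pi_i\cK(A),i)$, for $i\geq1$. If $i\geq 1$ and
\[
n\geq 3i+3+3^{(i+2)/3},
\]
then the map $\cQ_n\to\cQ_\infty$ is $(i+1)$-connected. In particular,
\[
\pi_i\big(\SL_n(A)\backslash\cX(\SL_n)\big)\cong\pi_i\big(\K(A)\otimes_{\K(\F)}\Z\big).
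\]
\end{theorem}

The stabilizers of $\GL_n(A)$ on lattices are unit groups of finite dimensional algebras. The idea of the proof is to write $\cQ_\infty$ as a colimit over all such algebras. After this colimit is delooped, Quillen's d\'evissage theorem removes their radicals. The next result describes the groups that occur.

\begin{theorem}\label{main groups}
Assume that $\F$ is algebraically closed.
\begin{enumerate}
\item The space $\cQ_\infty$ is simply connected, and all its homotopy groups are $\Q$-vector spaces.
\item For $n\geq14$, there is an exact sequence
\begin{multline*}
\Tor(\Pic(A),\F^\times)\to \K_2(A)/\K_0(A)\cdot\K_2(\F)\to\pi_2(\cQ_n)\\
\to\Pic(A)\otimes\F^\times\to\SK_1(A)\to0 .
\end{multline*}
\item If $g=0$ or $\F=\Fb_p$, then $\cQ_\infty$ is contractible. Otherwise, $\pi_2(\cQ_\infty)$ has infinite dimension, and so has $H_{2j}(\cQ_\infty,\Q)$ for every $j\geq1$.
\end{enumerate}
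\end{theorem}

For example, when $\F=\overline{\Q}$ we have $\K_2(\F)=0$, so that $\K_2(A)\otimes\Q$ embeds in the second homology group of the orbit space. For an elliptic curve, the sequence in (2) has the shape of the Goncharov-Levin sequence, with $\pi_2(\cQ_n)$ in place of the elliptic Bloch group. We do not construct a comparison map between the two.

The dichotomy in (3) holds in every type, and does not require a stable range. It gives a converse to Theorem~\ref{thm harder}.

\begin{theorem}\label{main harder}
Assume that $\F$ is algebraically closed and that $\G$ is simple of rank at least $3$. Then $H_i(\cQ(\G),\Q)=0$ for all $0<i<\operatorname{rk}\G$ if and only if $g=0$ or $\F=\Fb_p$. In every other case, $H_2(\cQ(\G),\Q)$ has infinite dimension.
\end{theorem}

Finally, we descend to other constant fields. Over finite fields, we obtain an integral form of Harder's theorem in the limit, and we show that it fails before the limit.

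\begin{theorem}\label{main finite}
Let $\F$ be any field, with algebraic closure $\Fb$.
\begin{enumerate}
\item The space $\cQ_\infty$ is weakly equivalent to a product of Eilenberg-MacLane spaces, and for $i\geq1$,
\[
\pi_i(\cQ_\infty)\otimes\Q\cong\pi_i\big(\K(A\otimes_\F\Fb)\otimes_{\K(\Fb)}\Q\big)^{\Aut(\Fb/\F)} .
\]
\item If $\F$ is finite, then $\cQ_\infty$ is contractible.
\item If $\F=\F_q$, $g\geq1$ and $\deg P=1$, then there is $c>0$ such that, for all large $n$, the group $H_2(\cQ_n,\Z)$ is torsion and needs at least $c\,q^{gn}/n$ generators.
\end{enumerate}
\end{theorem}

Thus the stability statement of Theorem~\ref{main formula} is false over finite fields. Over algebraically closed fields, our range of degrees is logarithmic in $n$. We do not determine the optimal range, nor the homotopy type of $\cQ_n$ beyond it.

\section{Notation on lattices and bounded subgroups}\label{sec notation}

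In this section, $\F$ is arbitrary unless stated otherwise. Algebras are associative unital $\F$-algebras. An algebra is \emph{locally finite} if its finitely generated subalgebras have finite dimension. An algebra with a nilpotent ideal of finite codimension is locally finite. Indeed, in a finitely generated algebra, an ideal $N$ of finite codimension is finitely generated as a left ideal, so that each $N^j/N^{j+1}$ has finite dimension.

\subsection{The poset of lattices}

Let $\cO\subset k$ be the local ring at $P$, and let $\cP$ be the category of finitely generated projective $A$-modules. For $M\in\cP$, let $\cL(M)$ be the nerve of the poset of $\cO$-lattices in $M_k=M\otimes_Ak$. A pair $(M,L)$ is a vector bundle on $\cC$, so its endomorphism algebra has finite dimension.

A subset of $\End_A(M)$ is \emph{bounded} if it preserves a lattice. This holds exactly when it generates a finite dimensional algebra $B$, since in that case $BL$ is a lattice for every $L$. The lattices preserved by a bounded set are closed under sums, so they form a contractible poset.

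\begin{lemma}\label{lem lattices}
\begin{enumerate}
\item If every finitely generated subgroup of $H\subset\Aut(M)$ is bounded, then $H\backslash\cL(M)$ is contractible.
\item The space $\cQ_n$ is homotopy equivalent to $\SL_n(A)\backslash\cL(A^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $H$ preserves $L_0$, the inclusions $L\subset L+L_0\supset L_0$ give an equivariant contraction of $\cL(M)$. In general, $H\backslash\cL(M)$ is the filtered colimit of the quotients by finitely generated subgroups.

(2) A subgroup of $\SL_n(A)$ fixes a point of the building if and only if it is bounded, and its fixed set is then convex. Hence every subgroup has fixed sets in $\cX(\SL_n)$ and $\cL(A^n)$ that are both empty or both contractible. By the equivariant Whitehead theorem, the two projections from the product of these spaces are equivariant homotopy equivalences.
\end{proof}

\subsection{The monoid of vector bundles}\label{sub monoid}

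From now on, we use the model of Lemma~\ref{lem lattices}(2). The map $\cQ_n\to\cQ_{n+1}$ is $L\mapsto L\oplus\cO$.

Let $\cB_m$ be the additive category of modules $M\in\cP$ endowed with lattices $L_0\subset\dots\subset L_m$. Its morphisms are the $A$-linear maps that respect each $L_j$. It is idempotent complete with finite dimensional morphism spaces, so the Krull-Schmidt theorem holds in it. The isomorphism classes of objects of $\cB_\bullet$ form a simplicial commutative monoid
\[
\cM=\coprod_{[M]}\Aut(M)\backslash\cL(M).
\]
Let $\sigma\in\cM$ be the class of $(A,\cO)$. For an additive category, $\K_0$ denotes the group completion of the monoid of isomorphism classes.

\begin{lemma}\label{lem completion}
The space $\cQ_\infty$ is weakly equivalent to the neutral component of the simplicial abelian group $\K_0(\cB_\bullet)$. In particular, it is weakly equivalent to a product of Eilenberg-MacLane spaces.
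\end{lemma}

\begin{proof}
We have $A^\times=\F^\times$, and $\operatorname{diag}(1,\dots,1,u)$ fixes $L\oplus\cO$ for $u\in\F^\times$. Hence $\cQ_\infty$ is also the colimit of the spaces $\GL_n(A)\backslash\cL(A^n)$. This colimit is the neutral component of the simplicial monoid $\cM[\sigma^{-1}]$, whose monoid of components is the group $\K_0(A)$.

A commutative monoid and its group completion have weakly equivalent classifying spaces \cite{Qu2}. Applying this in each simplicial degree and taking loop spaces, we find that $\cM[\sigma^{-1}]\to\K_0(\cB_\bullet)$ is a weak equivalence.
\end{proof}

\subsection{Bounded elements and low degrees}\label{sub low}

A subgroup of $\G(A)$ is \emph{bounded} if it fixes a point of $\cX(\G)$, or equivalently if it is bounded in $\G(k_P)$. Let $\mathrm E(\G)$ be the abelian group with one generator $[\gamma]$ for each conjugacy class of elements that generate a bounded subgroup, and with the relations $[\gamma\gamma']=[\gamma]+[\gamma']$ whenever $\langle\gamma,\gamma'\rangle$ is bounded. It is functorial in $\G$.

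The action of $\G(A)$ preserves types, and its non-empty fixed sets are connected subcomplexes. Therefore $\mathrm E(\G)$ is the term $E^2_{0,1}$ of the equivariant homology spectral sequence of $\cX(\G)$ \cite[VII.7]{Br}. This gives an exact sequence
\begin{equation}\label{eq low}
H_2(\cQ(\G),\Z)\to \mathrm E(\G)\to\G(A)^{\mathrm{ab}}.
\end{equation}

We recall from \cite[\S4]{BMS} that, for $n\geq3$, the elementary matrices generate the commutator subgroup of $\SL_n(A)$, and that the quotient is $\SK_1(A)$. This quotient vanishes when $\F$ is finite.

Assume now that $\F$ is algebraically closed, and let $J$ be the Jacobian of $\cC$. Then $\Pic(A)=J(\F)$, and a point $x$ has class $[x]=x-P$. Consider the product map
\[
\mu:\Pic(A)\otimes\F^\times\to\SK_1(A),\qquad \Lambda\otimes u\mapsto([\Lambda]-1)\cdot u .
\]
The localization sequence $\K_2(k)\to\bigoplus_{x\neq P}\F^\times\to\SK_1(A)\to0$ shows that $\mu$ is surjective, and that it kills the elements
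\begin{equation}\label{eq relations}
r(f,h)=\sum_{x\neq P}[x]\otimes\partial_x\{f,h\},\qquad f,h\in k^\times,
\end{equation}
where $\partial_x$ is the tame symbol.

For $\Lambda\in\Pic(A)$, choose an isomorphism $\Lambda\oplus\Lambda^{-1}\cong A^2$ of determinant $1$. Let $t(\Lambda,u)\in\SL_2(A)$ act by $u$ on $\Lambda$ and by $u^{-1}$ on $\Lambda^{-1}$. This element is bounded, and its class in $\SK_1(A)$ is $2\mu(\Lambda\otimes u)$.

\begin{lemma}\label{lem pi1}
If $n\geq3$ and $\F$ is finite or algebraically closed, then $\cQ_n$ is simply connected.
\end{lemma}

\begin{proof}
By \cite{Ar}, $\pi_1(\cQ_n)$ is the quotient of $\SL_n(A)$ by the subgroup generated by the bounded elements. Elementary matrices are bounded, so it is a quotient of $\SK_1(A)$. If $\F$ is finite, this group is zero. If $\F$ is algebraically closed, it is generated by the classes of the $t(\Lambda,u)$, because $\F^\times$ is divisible.
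\end{proof}

\section{The stable orbit space and K-theory}\label{sec stable}

In this section, $\F$ is arbitrary. All colimits of spaces and spectra are homotopy colimits.

\subsection{Approximation by finite dimensional algebras}

Let $\mathbf{Add}$ be the $(2,1)$-category of essentially small, idempotent complete, additive $\F$-linear categories, with $\F$-linear functors and natural isomorphisms. Let $\mathbf{Fin}$ be the full subcategory formed by the categories $\proj(B)$ of finitely generated projective right modules over a finite dimensional algebra $B$. If $\cD=\proj(B)$, then the category $\Fun(\cD,\cE)$ of $\F$-linear functors is the category of objects of $\cE$ endowed with an action of $B$. The superscript $\simeq$ denotes the underlying groupoid.

For a contravariant functor $F$ from $\mathbf{Fin}$ to spectra, we form the coend
\[
\langle F\rangle=\int^{\cD\in\mathbf{Fin}}\K_0(\cD)\otimes F(\cD).
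\]
The functor $F\mapsto\langle F\rangle$ preserves colimits, and hence fibre sequences. For $\cE\in\mathbf{Add}$, we set
\[
I(\cE)=\big\langle\Sigma^\infty_+\Fun(-,\cE)^\simeq\big\rangle .
\]
This is the left Kan extension of $\K_0$ from $\mathbf{Fin}$. There is a natural map $I(\cE)\to\K_0(\cE)$, which is an equivalence for $\cE\in\mathbf{Fin}$. In particular $I(0)=0$. So we may replace $\Sigma^\infty_+$ by $\Sigma^\infty$ in the definition, taking the zero functor as base point.

We call a functor a \emph{nilpotent extension} if it is full and essentially surjective, and its kernel is a nilpotent ideal. Such a functor is bijective on isomorphism classes.

\begin{lemma}\label{lem kan}
\begin{enumerate}
\item If all endomorphism algebras of $\cE$ are locally finite, then $I(\cE)\simeq\K_0(\cE)$.
\item We have $I(\cP)\simeq|\K_0(\cB_\bullet)|$.
\item A nilpotent extension $p:\cE\to\cP^r$ induces an equivalence $I(\cE)\simeq I(\cP)^r$.
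\end{enumerate}
\end{lemma}

\begin{proof}
(1) The category $\cE$ is the filtered union of its $\F$-linear subcategories with finitely many objects and finite dimensional morphism spaces. Their additive idempotent completions belong to $\mathbf{Fin}$ and have colimit $\cE$. Both $\K_0$ and $\Fun(\proj(B),-)^\simeq$ commute with filtered colimits, the latter because $B$ is finitely presented.

(2) and (3). Let $\cE_m=\cE\times_{\cP^r}\cB_m^r$. Its objects are the $X\in\cE$ endowed with a chain of $m+1$ lattices in each component of $p(X)$. For $\cD=\proj(B)$, the map
\[
\Fun(\cD,\cE_\bullet)^\simeq\to\Fun(\cD,\cE)^\simeq
\]
is a covering of groupoids in each simplicial degree. Its fibre over $X$ is the nerve of the poset of $r$-tuples of $B$-stable lattices in $p(X)$, which is contractible. So this map becomes an equivalence after realization, and $I(\cE)\simeq|I(\cE_\bullet)|$.

The functor $\cE_m\to\cB_m^r$ is a nilpotent extension. Hence the endomorphism algebras of $\cE_m$ are locally finite, and (1) gives $I(\cE_m)\simeq\K_0(\cE_m)=\K_0(\cB_m)^r$. Taking $p=\mathrm{id}_\cP$ proves (2), and then (3) follows.
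\end{proof}

\subsection{Delooping}

For a noetherian $\F$-scheme $Y$, we define
\[
G_Y(\cD)=\K\big(\Fun(\cD,\operatorname{Coh}Y)\big),\qquad I_Y=\langle G_Y\rangle .
\]
Thus $G_Y(\proj(B))$ is the K-theory of the abelian category of coherent $B\otimes_\F\cO_Y$-modules. When $Y=\operatorname{Spec}(R)$, we write $G_R$ and $I_R$. We use Quillen's resolution, d\'evissage and localization theorems \cite[\S4, \S5]{Qu1}.

\begin{proposition}\label{prop deloop}
We have $I_A\simeq|\K_0(\cB_\bullet)|$. For any algebraic extension $\E/\F$, we have $I_\E\simeq\Z$.
\end{proposition}

\begin{proof}
Let $\cE$ be either $\cP$ or the category of finite dimensional $\E$-vector spaces. Let $S_m\cE$ be Waldhausen's category of objects with an $m$-step filtration. Exact sequences split in $\cE$. Hence they split in $S_m\cE$, and the functor $S_m\cE\to\cE^m$ given by the successive quotients is a nilpotent extension. By induction, so is
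\[
S_{m_1}\cdots S_{m_j}\cE\to\cE^{m_1\cdots m_j}.
\]
By Lemma~\ref{lem kan}(3) in the first case, and Lemma~\ref{lem kan}(1) in the second, it induces an equivalence $I(S_{m_1}\cdots S_{m_j}\cE)\simeq I(\cE)^{m_1\cdots m_j}$.

So the $j$-simplicial spectrum $I(S^{(j)}_\bullet\cE)$ is reduced and satisfies the Segal condition in each variable. It follows that the natural maps
\[
\Sigma|I(S_\bullet^{(j)}\cE)|\to|I(S_\bullet^{(j+1)}\cE)|,\qquad j\geq0,
\]
are equivalences.

Declare a sequence in $\Fun(\cD,\cE)$ to be exact if it is pointwise exact. Then $\Fun(\cD,S_\bullet^{(j)}\cE)=S_\bullet^{(j)}\Fun(\cD,\cE)$. The K-theory spectrum of an exact category $\mathcal A$ is $\colim_j\Sigma^{-j}\Sigma^\infty|(S_\bullet^{(j)}\mathcal A)^\simeq|$. Since $\langle-\rangle$ preserves colimits, we obtain
\[
I(\cE)\simeq\colim_j\Sigma^{-j}|I(S_\bullet^{(j)}\cE)|\simeq\big\langle\K(\Fun(-,\cE))\big\rangle .
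\]

For vector spaces, the right side is $I_\E$, and the left side is $\Z$ by Lemma~\ref{lem kan}(1). For $\cE=\cP$, the left side is given by Lemma~\ref{lem kan}(2). Since $A$ is a Dedekind domain, every finitely generated $B\otimes_\F A$-module has a resolution of length one by such modules that are projective over $A$. So the right side is $I_A$, by the resolution theorem.
\end{proof}

\subsection{D\'evissage}

\begin{proposition}\label{prop kunneth}
Let $Y$ be a smooth curve over $\Fb$, seen as an $\F$-scheme. Then
\[
I_Y\simeq\Z\otimes_{\K(\Fb)}\K(Y).
\]
\end{proposition}

\begin{proof}
By the multiplicativity of K-theory \cite{Ba}, the functor $G_{\Fb}$ takes values in $\K(\Fb)$-modules, the functor $G_Y$ takes values in $\K(Y)$-modules, and pullback gives a natural map
\begin{equation}\label{eq kunneth}
G_{\Fb}(\cD)\otimes_{\K(\Fb)}\K(Y)\to G_Y(\cD).
\end{equation}
Write $\cD=\proj(B)$ and $\overline B=B\otimes_\F\Fb$. The quotient of $\overline B$ by its radical is a product of matrix algebras over $\Fb$. By d\'evissage and Morita invariance, $G_{\Fb}(\cD)$ is the free $\K(\Fb)$-module on the classes of the simple $\overline B$-modules $V$. For the same reasons, and because $Y$ is regular, $G_Y(\cD)$ is the free $\K(Y)$-module on the classes of the $V\otimes\cO_Y$. Hence \eqref{eq kunneth} is an equivalence.

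Applying $\langle-\rangle$, we get $I_Y\simeq I_{\Fb}\otimes_{\K(\Fb)}\K(Y)$. By Proposition~\ref{prop deloop}, the only non-zero homotopy group of $I_{\Fb}$ is $\pi_0=\Z$. A module over a connective ring spectrum that is concentrated in degree $0$ is determined by its $\pi_0$. So $I_{\Fb}$ is the $\K(\Fb)$-module $\Z$.
\end{proof}

\begin{corollary}\label{cor stable}
For $i\geq1$, we have $\pi_i(\cQ_\infty)\cong\pi_i(I_A)$. If $\F$ is algebraically closed, then $I_A\simeq\cK(A)$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem completion} with Propositions~\ref{prop deloop} and~\ref{prop kunneth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main finite}(1)]
The first assertion is Lemma~\ref{lem completion}. Let $\E/\F$ be a finite normal extension, and let $e^*:G_A\to G_{A\otimes\E}$ and $e_*$ be extension and restriction of scalars. Then $e_*e^*=[\E:\F]$. By additivity, $e^*e_*$ is a positive multiple of the sum of the elements of $\Aut(\E/\F)$. Hence $G_A\otimes\Q$ is the invariant summand of $G_{A\otimes\E}\otimes\Q$, and the same holds after applying $\langle-\rangle$. We pass to the colimit over $\E$ and apply Proposition~\ref{prop kunneth} to $\operatorname{Spec}(A\otimes_\F\Fb)$.
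\end{proof}

\section{Stability of the orbit spaces}\label{sec stability}

In this section, $\F$ is algebraically closed. We set $\theta=3^{1/3}$, so that $q\leq\theta^q$ for every integer $q\geq1$. For a finite dimensional algebra $B$, let $m(B)$ be the largest dimension of a simple $B$-module.

\subsection{Orbit categories of subalgebras}

Let $R$ be an algebra. Let $\mathbf O(R)$ be the category of the $R^\times$-sets $R^\times/B^\times$, where $B\subset R$ is a finite dimensional subalgebra. Since $\F$ is infinite, $B$ is spanned by $B^\times$, and we denote this object by $B$. A morphism $B'\to B$ conjugates $B'$ into $B$. It is invertible exactly when $\dim B'=\dim B$.

A \emph{coefficient system} is a contravariant functor $N$ from $\mathbf O(R)$ to abelian groups. We write $H_p(R;N)$ for the left derived functors of its colimit.

Let $Z$ be a pointed simplicial $R^\times$-set in which the stabilizer of each simplex other than the base point has the form $B^\times$. The reduced chains of the fixed sets $Z^{B^\times}$ form a complex of free coefficient systems, whose colimit is the reduced chain complex of $R^\times\backslash Z$. So there is a spectral sequence
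\begin{equation}\label{eq orbit ss}
E^2_{p,q}=H_p\big(R;\,B\mapsto\widetilde H_q(Z^{B^\times})\big)\Longrightarrow\widetilde H_{p+q}(R^\times\backslash Z).
\end{equation}

For a finite dimensional algebra $B$, let $\Z_B$ be the system on $\mathbf O(B)$ with value $\Z$ at $B$ and value $0$ at proper subalgebras. Let $c(B)$ be the least $p$ such that $H_p(B;\Z_B)\neq0$, or $\infty$ if there is none.

\begin{lemma}\label{lem support}
If $H_p(R;N)\neq0$, then there is $B$ with $N(B)\neq0$ and $c(B)\leq p$.
\end{lemma}

\begin{proof}
Replacing $N(B)$ by $0$ when $\dim B>d$ gives a subsystem of $N$. These subsystems exhaust $N$, and their successive quotients are direct sums of systems supported on one conjugacy class. So we may assume that $N$ is supported on the class of some $B$.

Such a system is a module over the automorphism group $W$ of the object $B$. It therefore has a resolution by direct sums of copies of the system $N_B$ that corresponds to $\Z[W]$. Now $N_B$ is the quotient of $\Z[\operatorname{Hom}(-,B)]$ by the span of the non-invertible morphisms. Hence $H_*(R;N_B)$ is the homology of the category of objects over $B$, relative to the subcategory of non-invertible morphisms to $B$. Induction from $B^\times$ to $R^\times$ identifies $\mathbf O(B)$ with the category of objects over $B$, up to equivalence. So $H_*(R;N_B)=H_*(B;\Z_B)$, which vanishes in degrees below $c(B)$.
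\end{proof}

Let $V\neq0$ be a finite dimensional vector space over some field. Let $D(V)$ be the nerve of the poset of all subspaces of $V$, modulo the chains that do not contain both $0$ and $V$. Its $j$-simplices are the base point and the flags $0=V_0\subset\dots\subset V_j=V$, with repetitions allowed. It is the double suspension of the Tits building.

Suppose that $V$ is a module of length $q$ over some algebra. Then the part of $D(V)$ formed by the flags of submodules has reduced homology only in degree $q$. Indeed, if $V$ is semisimple, this follows from the Solomon-Tits theorem for the isotypic components. Otherwise the socle $V'$ is proper, and the inclusions $U\supset U\cap V'\subset V'$ contract the poset of proper non-zero submodules.

\begin{lemma}\label{lem log}
Every non-zero finite dimensional algebra $B$ satisfies $m(B)\leq\theta^{c(B)}$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim B$. We may assume that $m=m(B)\geq2$. Let $V$ be a simple module of dimension $m$. The map $B\to\End(V)$ is surjective, hence so is $B^\times\to\GL(V)$. Therefore $B^\times\backslash D(V)$ is an $m$-simplex modulo the union of two of its facets, which is contractible.

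We apply \eqref{eq orbit ss} to $R=B$ and $Z=D(V)$, and we write $N_q$ for the system in row $q$. If $N_q(B')\neq0$, then $V$ has length $q$ over $B'$, so that $m\leq q\,m(B')$. In particular, $N_0=0$, and $N_q(B)=0$ for $q\geq2$.

Let $p$ be such that $\theta^p<m$. If $H_{p-q}(B;N_q)\neq0$ for some $q\geq2$, then Lemma~\ref{lem support} and the induction hypothesis give $m\leq q\,\theta^{p-q}\leq\theta^p$, which is false. So no non-zero differential enters or leaves $E^2_{p,1}$. Since the abutment vanishes, $H_p(B;N_1)=0$.

We have $N_1(B)=\Z$, so there is an exact sequence $0\to N'\to N_1\to\Z_B\to0$. The system $N'$ is supported on proper subalgebras $B'$ with $m(B')\geq m$. By Lemma~\ref{lem support} and the induction hypothesis, $H_{p-1}(B;N')=0$. Hence $H_p(B;\Z_B)=0$.
\end{proof}

\begin{proposition}\label{prop steinberg}
Let $M\in\cP$ have rank $n\geq1$, and let $Z(M)=\cL(M)_+\wedge D(M_k)$. Then $\widetilde H_j(\Aut(M)\backslash Z(M))=0$ whenever $\theta^j<n$.
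\end{proposition}

\begin{proof}
We apply \eqref{eq orbit ss} to $R=\End_A(M)$. Each $\cL(M)^{B^\times}$ is contractible. So the reduced homology of $Z(M)^{B^\times}$ sits in the degree equal to the length of $M_k$ over $B\otimes_\F k$.

If $E^2_{p,q}\neq0$, then Lemmas~\ref{lem support} and~\ref{lem log} provide $B$ for which this length is $q$ and $m(B)\leq\theta^p$. The simple $B\otimes_\F k$-modules are obtained from the simple $B$-modules by extension of scalars. Hence $n\leq q\,m(B)\leq\theta^{p+q}$.
\end{proof}

\subsection{The bar construction}

Let $\cR=\Z[\cM]$. It is a simplicial commutative ring, graded by the rank, and its part of rank $0$ is $\Z$.

\begin{proposition}\label{prop bar}
The group $\pi_j(\Z\otimes^{\mathbb L}_\cR\Z)$ vanishes in ranks $n>\theta^j$.
\end{proposition}

\begin{proof}
In rank $n\geq1$, the bar construction is the reduced linearization of a pointed bisimplicial set. Its term of bar degree $j$ is the part of $\cM^j$ of total rank $n$, together with a base point. Send $(X_1,\dots,X_j)$ to $X_1\oplus\dots\oplus X_j$, endowed with the flag of partial sums. This defines a map of bisimplicial sets to
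\[
\bigvee_{[M],\ \operatorname{rk}M=n}\Aut(M)\backslash Z(M).
\]
By Proposition~\ref{prop steinberg}, it suffices to show that this map is a weak equivalence for each fixed $j$.

A flag in $M_k$ is the same as a filtration of $M$ by direct summands, and a filtered module is determined up to isomorphism by its successive quotients $M_1,\dots,M_j$. Fix these, and let $\Pi$ be the automorphism group of the filtered module $M=\bigoplus M_i$. It acts on $Y=\prod\cL(M_i)$ through its quotient $\prod\Aut(M_i)$. We must show that the direct sum map $\Pi\backslash Y\to\Pi\backslash\cL(M)$ is a weak equivalence. A left inverse is induced by the equivariant map $\operatorname{gr}:\cL(M)\to Y$ that takes the induced lattices on the $M_i$.

Consider the two projections from $\Pi\backslash(\cL(M)\times Y)$, which we view as the diagonal of a bisimplicial set. Over a simplex of $Y$ with stabilizer $H$, the fibre is $H\backslash\cL(M)$. The span of $H$ has a nilpotent ideal of finite codimension, so this fibre is contractible by Lemma~\ref{lem lattices}(1). Over a simplex of $\cL(M)$ with stabilizer $H$, the fibre is $H\backslash Y$. Here $H$ fixes a vertex of $Y$, and the equivariant contraction of Lemma~\ref{lem lattices}(1) applies.

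So both projections are weak equivalences. The graph of $\operatorname{gr}$ is a section of one of them, and its composite with the other is $\operatorname{gr}$. Hence $\operatorname{gr}$ induces a weak equivalence on orbit spaces.
\end{proof}

\subsection{The stable range}

\begin{proposition}\label{prop stability}
Let $w(i)=3i+\theta^{i+1}$. Then $H_i(\cQ_{n+1},\cQ_n;\Z)=0$ whenever $n\geq1$ and $n+1>w(i)$.
\end{proposition}

\begin{proof}
By the Krull-Schmidt theorem, multiplication by $\sigma$ is injective on $\cR$. So its cone is the simplicial commutative ring $\cR'=\cR/\sigma\cR$. We have $\GL_n(A)=\F^\times\SL_n(A)$, and scalars in $\F^\times$ fix every lattice. Hence $\cQ_n$ is a component of $\cM$, and $H_i(\cQ_{n+1},\cQ_n)$ is a direct summand of the rank $n+1$ part of $\pi_i\cR'$. We prove by induction that $\pi_i\cR'$ vanishes in ranks greater than $w(i)$.

A non-zero projective $A$-module is determined by its rank and its determinant. So $\pi_0\cR'$ is concentrated in ranks $0$ and $1$, which settles the case $i=0$.

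Let $i\geq1$. The Postnikov filtration of $\cR'$ gives a spectral sequence
\[
E^2_{p,q}=\pi_p\big(\pi_q\cR'\otimes^{\mathbb L}_\cR\Z\big)\Longrightarrow\pi_{p+q}\big(\cR'\otimes^{\mathbb L}_\cR\Z\big),
\]
whose abutment is concentrated in ranks $0$ and $1$. For $q<i$, filter $\pi_q\cR'$ by the rank. The ring $\cR$ acts on the successive quotients through $\Z$. So $E^2_{p,q}$ is concentrated in ranks at most $w(q)+\theta^p$, by Proposition~\ref{prop bar}.

The term $E^2_{0,i}$ is the group of indecomposables of the $\pi_0\cR'$-module $\pi_i\cR'$. It receives differentials from the positions $(p,i+1-p)$, for $2\leq p\leq i+1$. Since $\pi_0\cR'$ vanishes in ranks at least $2$, the ranks that occur in $\pi_i\cR'$ are at most
\[
1+\max_{2\leq p\leq i+1}\big(w(i+1-p)+\theta^p\big)\leq 1+(3i-3)+\theta+\theta^{i+1}\leq w(i).
\]
Here we used the convexity inequality $\theta^{i+2-p}+\theta^p\leq\theta+\theta^{i+1}$.
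\end{proof}

\begin{proof}[Proof of Theorem~\ref{main formula}]
The description of $\cQ_\infty$ follows from Lemma~\ref{lem completion} and Corollary~\ref{cor stable}. The bound on $n$ reads $n\geq w(i+1)$. So Proposition~\ref{prop stability} gives $H_j(\cQ_\infty,\cQ_n)=0$ for $j\leq i+1$. Both spaces are simply connected by Lemma~\ref{lem pi1}, and we conclude by the relative Hurewicz theorem.
\end{proof}

\section{Homotopy groups of the orbit space and a converse to Harder's theorem}\label{sec groups}

In this section, $\F$ is algebraically closed.

\subsection{Finite coefficients}

\begin{proposition}\label{prop divisible}
For $i\geq2$, the group $\pi_i\cK(A)$ is uniquely divisible.
\end{proposition}

\begin{proof}
It suffices to show that $\pi_i(\cK(A)/\ell)=0$ for every prime $\ell$ and every $i\geq2$.

Let $\ell\neq\operatorname{char}\F$. By Suslin's theorem, the $\ell$-completion of $\K(\F)$ has homotopy ring $\Z_\ell[\beta]$, where the Bott element $\beta$ has degree $2$ \cite[VI.1]{Wei}. So $\cK(A)/\ell$ is the cofibre of multiplication by $\beta$ on $\K(A)/\ell$. The affine curve $\operatorname{Spec}(A)$ has \'etale cohomological dimension at most $1$. The Quillen-Lichtenbaum theorem \cite[VI.4]{Wei} therefore gives, in non-negative degrees,
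\[
\K_{2j}(A;\Z/\ell)\cong H^0_{\text{\'et}}(A,\mu_\ell^{\otimes j}),\qquad
\K_{2j-1}(A;\Z/\ell)\cong H^1_{\text{\'et}}(A,\mu_\ell^{\otimes j}).
\]
Under these isomorphisms, $\beta$ acts by the twist with a primitive root of unity. Hence $\beta:\K_i(A;\Z/\ell)\to\K_{i+2}(A;\Z/\ell)$ is bijective for $i\geq0$, and the cofibre has homotopy only in degrees $0$ and $1$.

Let $\ell=p=\operatorname{char}\F$. By Geisser and Levine \cite{GeL}, a smooth variety over a perfect field of characteristic $p$ has no mod $p$ K-theory in degrees above its dimension. Applied to a point, this gives $\K(\F)/p\simeq\Z/p$, whence $\cK(A)/p\simeq\K(A)/p$. Applied to $\operatorname{Spec}(A)$, it gives the required vanishing.
\end{proof}

\subsection{The kernel of the product map}

A tensor product of two divisible groups is a $\Q$-vector space. Thus $\Pic(A)\otimes\F^\times=(J(\F)\otimes\Q)\otimes(\F^\times\otimes\Q)$.

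\begin{proposition}\label{prop rank}
Assume that $g\geq1$ and that $\F$ is not algebraic over a finite field. Then the elements $r(f,h)$ of \eqref{eq relations} span a space of infinite dimension. In particular, $\ker\mu$ has infinite rank.
\end{proposition}

\begin{proof}
The pair $(\cC,P)$ is defined over the algebraic closure $\F_0\subset\F$ of an infinite finitely generated field, and $J(\F_0)\otimes\F_0^\times$ injects into $J(\F)\otimes\F^\times$. So we may assume that $\F=\F_0$. We embed $\F$ in the algebraic closure of a non-archimedean local field, in such a way that the induced valuation $v:\F^\times\to\Q$ is non-trivial.

Choose $h\in A$ such that $k/\F(h)$ is finite and separable. Its degree $d$ is at least $2$, because $g\geq1$. After subtracting a constant, we may assume that $h$ has $d$ distinct zeros $y_1,\dots,y_d$. Choose $f\in A$ with $f(y_1)=0$ and $f(y_j)=1$ for $j\geq2$.

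Suppose that the proposition is false. Then all the elements \eqref{eq relations} lie in $V\otimes\F^\times$, for some finite dimensional subspace $V\subset J(\F)\otimes\Q$. We may assume that $V$ contains the classes of the zeros of $f$.

\textbf{First step:} there is a non-empty $v$-adically open set $U\subset\cC(\F)$ such that $[x]\in V$ for all $x\in U$.

The ring $A$ is finite and free over $\F[h]$. So $\prod_{h(x)=c}(T-f(x))$, with points counted with multiplicity, is a polynomial in $c$ and $T$. Its value at $c=0$ is $T(T-1)^{d-1}$. Hence there is $N$ such that, for $v(c)>N$, exactly one point $x$ of the fibre $h^{-1}(c)$ satisfies $v(f(x))>0$, and all the others satisfy $v(f(x))=0$.

Let $U$ be the set of $x\neq P$ such that $v(h(x))>N$, $v(f(x))>0$, and $h(x)$ is not a value of $h$ at a zero of $f$. It is open and infinite. For $x\in U$ and $c=h(x)$, we have, with multiplicities,
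\[
\pm r(f,h-c)=\sum_{h(x')=c}[x']\otimes f(x')-\sum_{f(y)=0}[y]\otimes(h(y)-c).
\]
Applying $\mathrm{id}\otimes v$ gives $v(f(x))\,[x]\in V$, as required.

\textbf{Second step:} $V=J(\F)\otimes\Q$.

Let $J_V$ be the preimage of $V$ in $J(\F)$. The sum map $\cC^g\to J$ is \'etale on a dense Zariski open set, and this set meets $U^g$. An \'etale map is open on points over an algebraically closed valued field. So $J_V$ is an open subgroup of $J(\F)$. Any $z\in J(\F)$ lies in the profinite group of points of $J$ over some local field, so that $n!\,z$ tends to $0$. Thus a non-zero multiple of $z$ lies in $J_V$, and so does $z$.

This contradicts the theorem of Frey and Jarden \cite[Th.~10.1]{FJ}: a non-zero abelian variety over an algebraically closed field that is not algebraic over a finite field has infinite rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main groups}]
Statement (1) follows from Lemma~\ref{lem pi1}, Corollary~\ref{cor stable} and Proposition~\ref{prop divisible}.

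For (2), set $N_j=\K(A)\otimes_{\K(\F)}\tau_{\geq j}\K(\F)$. This spectrum has no homotopy below degree $j$, and $\pi_jN_j=\K_0(A)\otimes\K_j(\F)$ maps to $\K_j(A)$ by the product. The cofibre of $N_1\to N_0$ is $\cK(A)$, which gives an exact sequence
\[
\pi_2N_1\to\K_2(A)\to\pi_2\cK(A)\to\K_0(A)\otimes\F^\times\to\K_1(A)\to0.
\]
The map $\K_0(A)\otimes\F^\times\to\K_1(A)$ is the direct sum of $\mu$ and of the identity of $\F^\times$. The cofibre of $N_2\to N_1$ is $\Sigma\cK(A)\otimes_\Z\F^\times$. Since $\pi_1\cK(A)=0$, the cokernel of $\pi_2N_2\to\pi_2N_1$ is $\Tor(\Pic(A),\F^\times)$. Finally, $\pi_2(\cQ_n)\cong\pi_2\cK(A)$ for $n\geq14$, by Theorem~\ref{main formula}.

For (3), the case $g=0$ is Theorem~\ref{thm soule}. If $\F=\Fb_p$, the groups $\K_i(\F)$ and $\K_i(A)$ are torsion for $i>0$, by theorems of Quillen and Harder \cite[VI.6]{Wei}. So $\pi_i\cK(A)$ is torsion for $i>0$, and it vanishes by (1). In the remaining cases, $\pi_2(\cQ_\infty)$ surjects onto $\ker\mu$, so it has infinite dimension by Proposition~\ref{prop rank}. The factor $K(\pi_2,2)$ of $\cQ_\infty$ contributes $\operatorname{Sym}^j(\pi_2)$ to $H_{2j}(\cQ_\infty,\Q)$.
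\end{proof}

\subsection{Arbitrary Chevalley groups}

\begin{proof}[Proof of Theorem~\ref{main harder}]
If $g=0$, we apply Theorem~\ref{thm soule}. If $\F=\Fb_p$, the stabilizers are locally finite groups, so $\cQ(\G)$ has the rational homology of $\G(A)$. This group is a filtered union of groups to which Theorem~\ref{thm harder} applies. Assume now that we are in neither case.

\textbf{First step:} we construct a homomorphism $\chi:\mathrm E(\SL_N)\to\Pic(A)\otimes\F^\times$.

A bounded element $\gamma\in\SL_N(A)$ is algebraic over $\F$. So $A^N$ is the direct sum of its generalized eigenmodules $M_u$, for $u\in\F^\times$. We set
\[
\chi(\gamma)=\sum_u\det(M_u)\otimes u,
\]
which is invariant under conjugation. Let $B\subset\End(A^N)$ be a finite dimensional subalgebra. Then $A^N$ has a finite filtration by $B\otimes A$-submodules with quotients $V_i\otimes_\F M_i$, where $V_i$ is a simple $B$-module and $M_i$ is a finitely generated $A$-module. Taking generalized eigenmodules is exact, and the determinant is additive on finitely generated $A$-modules. So, for $\gamma\in B^\times$,
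\[
\chi(\gamma)=\sum_i\det(M_i)\otimes\det(\gamma|V_i).
\]
Hence $\chi$ is additive on bounded subgroups.

\textbf{Second step:} we lift $\ker\mu$ to $\mathrm E(\G)$.

The Dynkin diagram of $\G$ contains a subdiagram of type $A_2$. Together with a faithful representation, this gives homomorphisms
\[
\SL_2\subset\SL_3\to\G\to\SL_N.
\]
Let $a_1,\dots,a_N$ be the weights of the resulting representation of $\SL_2$, and let $a=\sum a_i^2>0$. The image of $t(\Lambda,u)$ acts on $A^N\cong\bigoplus\Lambda^{\otimes a_i}$ by the scalars $u^{a_i}$. So $\chi$ sends it to $a\,(\Lambda\otimes u)$.

Let $\xi=\sum_j\Lambda_j\otimes u_j\in\ker\mu$, and let $\tilde\xi=\sum_j[t(\Lambda_j,u_j)]\in\mathrm E(\G)$. The product of the $t(\Lambda_j,u_j)$ has class $2\mu(\xi)=0$ in $\SL_3(A)^{\mathrm{ab}}=\SK_1(A)$. So $\tilde\xi$ vanishes in $\G(A)^{\mathrm{ab}}$, and by \eqref{eq low} it comes from $H_2(\cQ(\G),\Z)$. Its image under $\chi$ is $a\xi$.

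Thus a quotient of $H_2(\cQ(\G),\Z)$ contains $a\cdot\ker\mu$, which has infinite rank by Proposition~\ref{prop rank}.
\end{proof}

\section{Orbit spaces over finite fields}\label{sec finite}

In this section, $\F=\F_q$ has characteristic $p$. We write $\overline\cC=\cC\otimes_\F\Fb$, and we let $\phi$ be the Frobenius of $\Fb/\F$.

\subsection{Contractibility of the limit}

We recall the K-theory of these curves from \cite[VI.6.4, VI.6.7]{Wei}. Let $j\geq1$. In odd degrees,
\[
\K_{2j-1}(\cC)\cong\K_{2j-1}(\F)^2,\qquad \K_{2j-1}(\overline\cC)\cong\K_{2j-1}(\Fb)^2.
\]
The group $\K_{2j}(\overline\cC)$ is a Tate twist of the prime-to-$p$ part of $J(\Fb)$, and $\K_{2j}(\cC)$ is its subgroup of $\phi$-invariants, which is finite. An endomorphism of $(\Q_\ell/\Z_\ell)^{2g}$ with finite kernel is surjective. So $1-\phi$ is surjective on $\K_{2j}(\overline\cC)$.

\begin{proof}[Proof of Theorem~\ref{main finite}(2)]
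A curve over a finite field has a divisor of degree $1$. Let $\xi\in\K_0(\cC)$ be the corresponding class of rank $0$. Multiplication by $1$ and by $\xi$ defines maps of functors on $\mathbf{Fin}$,
\[
G_\F\oplus G_\F\to G_\cC,\qquad G_{\Fb}\oplus G_{\Fb}\to G_{\overline\cC}.
\]
They are split injective on homotopy groups, as one sees by composing with $R\Gamma(-\otimes\xi)$ and $R\Gamma$. Let $F$ and $\overline F$ be their cofibres.

We claim that base change identifies $F$ with the fibre of $1-\phi$ on $\overline F$. By d\'evissage and Morita invariance, it suffices to evaluate at $\proj(\E)$, for a finite extension $\E/\F$. Then $\overline F(\proj(\E))$ is a product of $[\E:\F]$ factors, which $\phi$ permutes cyclically. After replacing $\cC$ by $\cC\otimes_\F\E$, we may therefore assume that $\E=\F$.

In that case, the homotopy groups of both spectra vanish in odd degrees. In degree $2j>0$, they are $\K_{2j}(\cC)$ and $\K_{2j}(\overline\cC)$. In degree $0$, they are $J(\F)$ and $J(\Fb)$. The claim follows from the facts recalled above and from Lang's theorem.

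By Proposition~\ref{prop kunneth} and the localization sequence at a point $x$ of $\overline\cC$, the spectrum $I_{\overline\cC}$ is an extension of $\cK(A')$ by $\Z$, where $A'$ is the coordinate ring of $\overline\cC\smallsetminus\{x\}$ over $\Fb$. By Theorem~\ref{main groups}(3) and Corollary~\ref{cor stable}, $\cK(A')$ is concentrated in degree $0$. Hence $I_{\overline\cC}\simeq\K_0(\overline\cC)$. The classes $1$ and $\xi$ are independent in this group, so $\langle\overline F\rangle$ is also concentrated in degree $0$.

By the claim, $\langle F\rangle$ has no homotopy in positive degrees. Since $I_\F\simeq\Z$, the same holds for $I_\cC$. Localization gives a cofibre sequence $I_{\F(P)}\to I_\cC\to I_A$, where $I_{\F(P)}\simeq\Z$. So $\pi_i(\cQ_\infty)=\pi_i(I_A)=0$ for $i\geq2$, and Lemma~\ref{lem pi1} covers $i=1$.
\end{proof}

\subsection{Torsion before the limit}

\begin{proof}[Proof of Theorem~\ref{main finite}(3)]
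Let $n\geq7$. The group $H_2(\cQ_n,\Z)$ is torsion by Theorem~\ref{thm harder}. Since $\SL_n(A)$ is perfect, \eqref{eq low} shows that it surjects onto $\mathrm E(\SL_n)$.

Let $\E=\F_{q^n}$. By Zsigmondy's theorem, there is a prime $\ell$ modulo which $q$ has order $n$. Let $T$ be the $\ell$-Sylow subgroup of $\E^\times$. Each of its non-trivial elements generates $\E$ over $\F$ and has norm $1$.

We have $\Pic(A\otimes\E)=J(\E)$. Let $\Omega$ be the set of classes in this group that have trivial norm in $J(\F)$ and trivial stabilizer in $\operatorname{Gal}(\E/\F)$. By the Weil bounds,
\[
|\Omega|\geq\frac{(q^{n/2}-1)^{2g}}{|J(\F)|}-n\,(q^{n/4}+1)^{2g}\geq c\,q^{gn}
\]
for some $c>0$ and all large $n$. Each $\Lambda\in\Omega$ is free of rank $n$ over $A$, so it defines an embedding $\iota_\Lambda:\E\to\End(A^n)$.

An element of $\GL_n(A)$ that conjugates $\iota_\Lambda(\E)$ to $\iota_{\Lambda'}(\E)$ is a semilinear isomorphism $\Lambda\to\Lambda'$. So such an element exists only if $\Lambda$ and $\Lambda'$ are Galois conjugate. Moreover, the normalizer of $\iota_\Lambda(\E)$ centralizes it.

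We claim that $\iota_\Lambda(\E)$ is a maximal finite subalgebra. Let $B$ be a finite subalgebra that contains it. Then $k^n$ is a faithful $B$-module and a simple $B\otimes k$-module, so $B$ is simple. The centralizer of $\iota_\Lambda(\E)$ in $\End(A^n)$ is $A\otimes\E$, whose algebraic elements form $\E$. So the centre of $B$ lies in $\iota_\Lambda(\E)$, with equality only if $B=\iota_\Lambda(\E)$. If the inclusion were strict, the Skolem-Noether theorem would give a unit of $B$ that induces a non-trivial automorphism of $\iota_\Lambda(\E)$. This proves the claim.

For a bounded element $\gamma$, set $\psi_\Lambda(\gamma)=u$ if the $\ell$-part of $\gamma$ is conjugate in $\GL_n(A)$ to $\iota_\Lambda(u)$ with $u\in T$, and set $\psi_\Lambda(\gamma)=1$ otherwise. The element $u$ is unique, by the remark on normalizers. If $\psi_\Lambda$ is non-trivial on a bounded subgroup, then by the claim this subgroup is conjugate into $\iota_\Lambda(\E^\times)$, where $\psi_\Lambda$ is the projection onto $T$. So $\psi_\Lambda$ defines a homomorphism $\mathrm E(\SL_n)\to T$.

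Let $\Lambda$ run through representatives of the $|\Omega|/n$ Galois orbits in $\Omega$. Then $\psi_\Lambda(\iota_{\Lambda'}(u))$ equals $u$ if $\Lambda'=\Lambda$, and $1$ otherwise. Hence $\mathrm E(\SL_n)$ surjects onto $T^{|\Omega|/n}$, and the result follows.
\end{proof}

\end{document}
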